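\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\title{Topological complexity of $n$ indistinguishable disks in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ disks in an infinite strip across which exactly $w$ of them fit. When the disks are labeled and $n>w$, the sequential topological complexity $TC_r$ of their configuration space is known to equal the upper bound given by dimension. We study unlabeled disks, for $n>w\ge3$, and show that $TC_r$ falls below this bound by an amount which grows linearly with $n$. If $n=kw$, then $TC_r=r(n-k)+1-\lceil k/(2w-1)\rceil$ for every $r\ge2$. For the remaining values of $n$ we determine $TC_r$ to within $r$, and in many cases exactly. This gives the rate of growth in $n$ for all $r\ge 2$ and $w\ge3$.
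\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a path-connected space and let $P(X)$ be its space of paths. For $r\ge2$, evaluation at $r$ equally spaced times is a fibration $p_r\colon P(X)\to X^r$. If $X$ is the set of states of a mechanical system, then a section of $p_r$ is a rule for steering the system through $r$ prescribed states. Usually no single continuous rule exists. The following invariant, due to Farber \cite{Farber} for $r=2$ and to Rudyak \cite{Rudyak} in general, counts how many are needed.

\begin{defn}
The $r$-th topological complexity $TC_r(X)$ is the least number of open sets which cover $X^r$ and over each of which $p_r$ has a continuous section. We write $TC=TC_2$.
\end{defn}

Many authors subtract one from this number; we do not. Our system is a group of $n$ round robots in a long aisle. Let $S_w=\R\times[0,w]$, where $w$ is an integer. Let $C^n(S_w)$ be the space of $n$-tuples of disjoint open disks of diameter $1$ in $S_w$, and let $UC^n(S_w)$ be its quotient by the symmetric group. The second space is the appropriate one when any robot can do any job. Both have the homotopy type of complexes of dimension $n-\lceil n/w\rceil$, so both satisfy
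\begin{equation}\label{eq:dim}
TC_r\le r\bigl(n-\lceil n/w\rceil\bigr)+1.
\end{equation}
Wawrykow \cite{W1,W2} proved that equality holds for $C^n(S_w)$ when $n>w\ge2$. The number of rules saved by removing the labels is therefore
\[
\delta_r(n,w)=r\bigl(n-\lceil n/w\rceil\bigr)+1-TC_r(UC^n(S_w)).
\]
In Section \ref{sec:mp} we prove the following.

\begin{thm}\label{thm:main}
Let $n>w\ge3$ and $r\ge2$, and write $n=kw-s$ with $0\le s<w$.
\begin{enumerate}
\item If $s=0$, then $\delta_r(n,w)=\lceil k/(2w-1)\rceil$. That is,
\[
TC_r(UC^{n}(S_w))=r(n-k)+1-\left\lceil\frac{k}{2w-1}\right\rceil.
\]
\item If $s\ge1$, let $\epsilon=1$ when $s=1$ and $\epsilon=0$ otherwise. Then
\[
\max\left\{0,\left\lceil\frac{k-2s-(r-1)(2s-1)}{2w-1}\right\rceil\right\}\le\delta_r(n,w)\le\left\lceil\frac{k-2s}{2w-1}\right\rceil+\epsilon.
\]
\end{enumerate}
\end{thm}

The bounds in (2) differ by at most $r-1+\epsilon$, and they often agree. They do not always agree, so the exact value remains open for some $n$ not divisible by $w$. We say which at the end of the paper.

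Unordered configuration spaces have resisted the cohomological methods which work for ordered ones; see the survey \cite{Cohen}. Scheirer \cite{Scheirer} computed $TC$ for many unordered configuration spaces of trees, and Bianchi and Recio-Mitter \cite{BRM} did so for most punctured surfaces. Their values agree with the ordered ones, and it is observed in \cite{BRM} that this might always be so for surfaces. Theorem \ref{thm:main} shows that for disks in a strip the difference is unbounded. The homology of $UC^n(S_w)$ was studied by Alpert and Manin \cite{AM}, but we know of no earlier computation of its topological complexity for $n>w\ge3$. The case $n\le w$, in which the walls play no role, is not our subject.

Our lower bound adapts the main idea of \cite{Scheirer}. Scheirer constructs two cells of top dimension which have no factor in common. A factor is identified by counting particles, and when two counts would agree he sends a spare particle along an arc to change one of them. We construct two tori, and count the disks in each component of a graph of linking numbers. A rotating group of $w$ disks always produces the count $w$. In one torus we avoid this count by sending a spare disk around two groups of $w-1$ disks, which produces the count $2w-1$ instead. Linking numbers were used to separate subgroups of braid groups in \cite{GLO,BRM}.

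The upper bound shows that this use of spare disks is essentially optimal. Discrete Morse theory gives a model for $UC^n(S_w)$ in which every piece of large dimension contains many groups of $w$ disks. In the $r$-th power of the model we rotate matching groups simultaneously and collapse the orbits. Grant \cite{Grant} bounded $TC$ by collapsing the orbits of a global action. Our tori act only locally, in the manner of Cheeger and Gromov \cite{CG}.

\section{Configuration spaces of disks in a strip}\label{sec:config}

From now on $n>w\ge3$ and $k=\lceil n/w\rceil$. Let $C^a(\C)$ and $UC^a(\C)$ be the ordered and unordered configuration spaces of $a$ points in the plane. Let
\[
X\subset UC^n(\C)
\]
be the open set of configurations with at most $w$ points on each vertical line.

Let $\PP$ be the set of compositions $\lambda=(\lambda_1,\dots,\lambda_m)$ of $n$ with $1\le\lambda_i\le w$. Write $m(\lambda)=m$, and write $\lambda\le\mu$ if $\mu$ is obtained by merging consecutive parts of $\lambda$. A part equal to $w$ is \emph{full}, and $b(\lambda)$ is the number of full parts. For $\lambda\in\PP$ there is a \emph{side-by-side map}
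\[
UC^{\lambda_1}(\C)\times\dots\times UC^{\lambda_m}(\C)\to X,
\]
which compresses the $i$-th configuration horizontally into the slab $(i-1,i)\times\R$.

We use the following description, in which $K_a$ is the Salvetti complex of the braid group on $a$ strands.

\begin{thm}[{\cite{Salvetti}, \cite[Section 3]{AKM}, \cite{AM}}]\label{thm:cells}
The space $UC^n(S_w)$ is homotopy equivalent to $X$. There are finite complexes $K_a\simeq UC^a(\C)$ of dimension $a-1$, and associative inclusions $K_a\times K_{a'}\subset K_{a+a'}$, with these properties.
\begin{enumerate}
\item The cells of $K_n$ are indexed by the compositions of $n$. The subcomplex $K_\lambda=\prod_iK_{\lambda_i}$ consists of the cells indexed by the refinements of $\lambda$.
\item There is a homotopy equivalence $\bigcup_{\lambda\in\PP}K_\lambda\to X$ which on each $K_\lambda\simeq\prod_iUC^{\lambda_i}(\C)$ is homotopic to the side-by-side map.
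\end{enumerate}
\end{thm}

By (1), the union in (2) is the homotopy colimit of $\lambda\mapsto K_\lambda$ over $\PP$. Only certain compositions are needed to build this homotopy colimit.

\begin{defn}\label{def:critical}
Given $\lambda\in\PP$, group its parts from left to right as follows. Put $\mu_1=\lambda_1$. Suppose that $\mu_1,\dots,\mu_i$ have used up $\lambda_1,\dots,\lambda_t$, with $t<m(\lambda)$. Let $t'>t$ be least such that
\[
\mu_i+\lambda_{t+1}+\dots+\lambda_{t'}>w,
\]
and put $\mu_{i+1}=\lambda_{t+1}+\dots+\lambda_{t'}$. The procedure fails if there is no such $t'$ or if $\mu_{i+1}>w$. If it never fails, then $\lambda$ is critical, and $u(\lambda)$ denotes the number of groups.
\end{defn}

For example, if $n=2w-1$, then $(w,w-1)$ and $(w-1,1,w-1)$ are both critical with $u=2$. Only the first has a full part.

\begin{lemma}\label{lem:morse}
If $\lambda$ is not critical, then the poset $\PP_{>\lambda}$ is contractible. If $\lambda$ is critical, then $\PP_{>\lambda}\simeq S^{m(\lambda)-u(\lambda)-1}$, where $S^{-1}=\emptyset$, and
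\begin{equation}\label{eq:count}
u(\lambda)\ge k,\qquad b(\lambda)\ge 2n-(2w-1)u(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Call the $m(\lambda)-1$ gaps between the parts of $\lambda$ its \emph{cuts}. Identify $\nu\ge\lambda$ with the set of cuts which are erased to form it. Then $\PP_{\ge\lambda}$ is the set of faces, including the empty face, of a simplicial complex.

Let $\mathcal F_i$ be the set of faces $\nu$ whose first $i-1$ parts are $\mu_1,\dots,\mu_{i-1}$ and whose $i$-th part contains the group $\mu_i$. Thus $\mathcal F_1$ contains every face. If $\mu_i$ does not reach the end of $\lambda$, pair two faces of $\mathcal F_i$ when they differ only in the cut following $\mu_i$. An erased cut can always be restored. So $\nu\in\mathcal F_i$ is unpaired exactly when $\nu_i=\mu_i$ and $\mu_i+\nu_{i+1}>w$. There are no such faces if the procedure fails at this step, and otherwise they form $\mathcal F_{i+1}$. If $\mu_i$ reaches the end of $\lambda$, then $\mathcal F_i$ is the single face $\mu=(\mu_1,\dots,\mu_i)$, which has $m(\lambda)-u(\lambda)$ vertices.

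A matching obtained by toggling one vertex after another on the remaining faces is acyclic \cite[Chapter 4]{Jonsson}. The homotopy types now follow from Forman's theorem \cite{Forman}.

Let $\lambda$ be critical and put $u=u(\lambda)$. Since $\mu\in\PP$, we have $u\ge k$, and at most $uw-n$ of the groups are smaller than $w$. Suppose that $\mu_{i+1}=w$ but that this group is not a single part of $\lambda$. The minimality of $t'$ gives $\mu_i+\lambda_{t+1}\le w$, so $\mu_i<w$. Hence there are also at most $uw-n$ groups of this kind. Every other group is a full part of $\lambda$, so $b(\lambda)\ge u-2(uw-n)$.
\end{proof}

We recall some terminology for diagrams.\begin{itemize}
\item Let $Q$ be a contravariant functor from $\PP$ to spaces. To \emph{attach a $j$-cell at $\lambda$} is to choose a map $S^{j-1}\to Q(\lambda)$ and glue a disk $D^j$ to each $Q(\kappa)$, $\kappa\le\lambda$, along the resulting map.
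\item A \emph{cell diagram} is one built from the empty diagram by finitely many such attachments.
\item For a covariant functor $F$, let $Q\otimes F$ be the coend, that is, the quotient of $\coprod_\lambda Q(\lambda)\times F(\lambda)$ identifying the two actions of $\PP$. Attaching a $j$-cell at $\lambda$ changes $Q\otimes F$ by attaching $D^j\times F(\lambda)$ along $S^{j-1}\times F(\lambda)$.
\end{itemize}
If $Q$ is a cell diagram with contractible values and $F$ takes values in CW complexes, then $Q\otimes F$ is a model for the homotopy colimit of $F$ \cite[Chapters 18 and 19]{Hirschhorn}.

\begin{lemma}\label{lem:Q}
There is a cell diagram $Q$ with contractible values which has one cell of dimension $m(\lambda)-u(\lambda)$ at each critical $\lambda$, and no other cells.
\end{lemma}

\begin{proof}
Treat the elements of $\PP$ one at a time, with larger elements before smaller ones. When we reach $\lambda$, the diagram $Q'$ built so far restricts on $\PP_{>\lambda}$ to a cell diagram with contractible values, and $Q'(\lambda)$ is the colimit of this restriction. The colimit of a cell diagram is its homotopy colimit, so $Q'(\lambda)\simeq\PP_{>\lambda}$. If $\lambda$ is not critical, attach nothing. If it is critical, attach one cell at $\lambda$ along a homotopy equivalence from the sphere of Lemma \ref{lem:morse}. In both cases the value at $\lambda$ is now contractible, and the earlier values are unchanged.
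\end{proof}

Next we replace $K_w$ by a space which can be rotated. The circle acts on $UC^w(\C)$ by rotation about the origin, with finite stabilizers.

\begin{lemma}\label{lem:spine}
There is a finite complex $\Theta$ of dimension at most $w-1$, with a circle action, and an equivariant map $\theta\colon\Theta\to UC^w(\C)$ which is a homotopy equivalence. For the diagonal action, $\dim(\Theta^r/S^1)\le r(w-1)-1$.
\end{lemma}

\begin{proof}
Identify the configurations with center of mass $0$ with the polynomials $z^w+a_2z^{w-2}+\dots+a_w$ of nonzero discriminant. Scaling the roots by $\zeta$ multiplies the discriminant by $\zeta^{w(w-1)}$. So this space is $\C^*\times_HM$, where $H$ is the group of $w(w-1)$-th roots of unity and $M$ is the set on which the discriminant is $1$.

The set $M$ is a smooth affine variety of complex dimension $w-2$. On it, $\sum|a_i|^2$ is proper, $H$-invariant and strictly plurisubharmonic, and its critical set is compact because it is a polynomial. A small invariant perturbation is a Morse function with finitely many critical points \cite{Wasserman}, all of index at most $w-2$ \cite{AF}. By equivariant Morse theory \cite{Wasserman}, there is an $H$-homotopy equivalence $M_0\to M$ from a finite $H$-complex of dimension at most $w-2$.

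Put $\Theta=S^1\times_HM_0$, with the induced map $\theta$. The space $\Theta^r/S^1$ is a quotient of $(S^1)^{r-1}\times M_0^r$ by a finite group, which gives the last claim.
\end{proof}

Choose $g\colon K_w\to\Theta$ so that $\theta g$ is homotopic to the equivalence in Theorem \ref{thm:cells}. Put $F_a=K_a$ for $a<w$ and $F_w=\Theta$, and let
\[
F(\lambda)=\prod_iF_{\lambda_i}.
\]
For $\lambda\le\mu$, define $F(\lambda)\to F(\mu)$ one part of $\mu$ at a time. On a part which is not merged, use the identity. On a merged part, use the inclusion into $K_{\mu_j}$, followed by $g$ if $\mu_j=w$. A full part can never be merged further, so $F$ is a functor. The maps $g$ give a natural homotopy equivalence $K_\lambda\to F(\lambda)$. We have proved the following.

\begin{prop}\label{prop:model}
The compact metrizable space $Y=Q\otimes F$ admits a homotopy equivalence $h\colon Y\to X$. For each $y\in Q(\lambda)$, the restriction of $h$ to $\{y\}\times F(\lambda)$ is homotopic to the side-by-side map, with $\theta$ used on the full parts.
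\end{prop}

We turn to the tori which will give the lower bound. Let $\alpha$ be a loop in $C^a(\C)$. Its \emph{linking graph} has the $a$ points as vertices. Two points are joined when $z_i-z_j$ has nonzero winding number, and this number is the \emph{weight} of the edge. A \emph{cluster} of $\alpha$ is a component with more than one vertex. If two such loops become freely homotopic in $UC^a(\C)$, then lifting the homotopy shows that their weighted graphs are isomorphic.

\begin{lemma}\label{lem:wheel}
For each $a\ge1$ there is a map $W_a\colon T^{a-1}\to C^a(\C)$ from a torus with the following property. The image of each nonzero element of $\pi_1(T^{a-1})$ has exactly one cluster, and the size of this cluster is congruent to $a$ modulo $2$.
\end{lemma}

\begin{proof}
Let $W_1$ be a point, and let $W_2$ rotate two points about each other. Let $a\ge3$. Choose a loop $\gamma$ in $C^3(\C)$ whose winding numbers for the pairs $12$, $13$, $23$ are $0$, $1$, $2$. Consider the $2$-torus $(t_1,t_2)\mapsto e^{2\pi it_1}\gamma(t_2)$, and replace its first point by a very small translated copy of $W_{a-2}$. This defines $W_a$.

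The class $(p,q)$ of the $2$-torus has winding numbers $p$, $p+q$, $p+2q$. If $(p,q)\ne(0,0)$, at most one of these vanishes. The linking graph is then connected, whatever happens inside $W_{a-2}$, and so the cluster has size $a$. If $(p,q)=(0,0)$, the two new points are isolated and we use induction.
\end{proof}

Following the terminology of \cite{AM}, we call $W_a$ a \emph{wheel}. Our second kind of piece is related to the filters of \cite{AM}. For $1\le a,a'\le w-1$ and $p\in\{1,2\}$, the \emph{pair}
\[
V^p_{a,a'}\colon T^{a-1}\times T^{a'-1}\times S^1\to C^{a+a'+1}(\C)
\]
consists of the wheels $W_a$ and $W_{a'}$, placed in small disks in disjoint vertical slabs, together with one spare point. The spare point follows a loop outside these disks which winds once around the first and $p$ times around the second. No vertical line contains more than $w$ points.

If a loop in this torus has degree $0$ in the last coordinate, then its clusters are those of the two wheels. If it has degree $e\ne0$, then all $a+a'+1$ points form one cluster. In that case the spare point is the only vertex joined to every other vertex, and its edges have weights $e$ and $pe$.

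Say that a wheel has \emph{cost} $1$ and a pair has cost $2$. Take pairs, and wheels of size at most $w$, with $n$ points in all and total cost $c$. Placing them side by side gives a map
\[
T^{n-c}\to X,
\]
which we call a \emph{standard torus}. Every nonzero element of $\pi_1(T^{n-c})$ has a cluster, so a standard torus is injective on fundamental groups.

\section{Motion planning of disks in a strip}\label{sec:mp}

We use two standard facts \cite{Farber,Rudyak}. First, $TC_r$ is a homotopy invariant, so we may work with $X$. Second, $p_r$ has a section over an open set exactly when the $r$ projections of that set to $X$ are homotopic to one another.

Our tool for the upper bound is a version of an argument of Grant \cite{Grant}. Write $h_i\colon Y^r\to X$ for the $i$-th projection followed by $h$.

\begin{lemma}\label{lem:collapse}
Let $\pi\colon Y^r\to N$ be a continuous surjection onto a compact metrizable space of covering dimension at most $d$. Suppose that on each fiber of $\pi$ the maps $h_1,\dots,h_r$ are homotopic to one another. Then $TC_r(X)\le d+1$.
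\end{lemma}

\begin{proof}
Since $X$ is a manifold, maps from $Y^r$ to $X$ which are homotopic on a closed set are homotopic on a neighborhood of that set. Since $\pi$ is closed, each point of $N$ therefore has an open neighborhood over which the $h_i$ are homotopic. As $\dim N\le d$, this cover has a refinement consisting of $d+1$ families of pairwise disjoint open sets. The $h_i$ are homotopic over the union of each family. Because $h$ is a homotopy equivalence, $TC_r(Y)\le d+1$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $E=2rn-(r-1)\lfloor n/w\rfloor-(2w-1)rk$. Then
\[
\delta_r(n,w)\ge\max\{0,\lceil E/(2w-1)\rceil\}.
\]
\end{lemma}

\begin{proof}
We construct a map $\pi$ as in Lemma \ref{lem:collapse}, estimate the dimension of its target, and then check the condition on its fibers.

{\bf The map.} The parts of $\lambda\in\PP$ divide $\{1,\dots,n\}$ into intervals. The interval of a full part contains exactly one multiple $\ell w$ of $w$, and we call $\ell$ the \emph{label} of that part. Labels lie between $1$ and $\lfloor n/w\rfloor$, and they increase strictly from left to right.

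For $\bl=(\lambda^1,\dots,\lambda^r)\in\PP^r$, let $L(\bl)$ be the set of labels which occur in every $\lambda^i$, and let $Z(\bl)=\prod_iF(\lambda^i)$. For each $\ell\in L(\bl)$, the space $Z(\bl)$ has $r$ factors $\Theta$ with label $\ell$. Let the $\ell$-th circle of $(S^1)^{L(\bl)}$ rotate these $r$ factors simultaneously, and let $\overline Z(\bl)$ be the orbit space of this torus.

If $\lambda\le\mu$, then each full part of $\lambda$ is a full part of $\mu$ with the same label, and $F(\lambda)\to F(\mu)$ is the identity on the corresponding factor. Thus the set $L(\bl)$ grows with $\bl$, and the maps of the diagram $Z$ are equivariant. So $\overline Z$ is a functor on $\PP^r$.

Let $Q^r(\bl)=\prod_iQ(\lambda^i)$. This is a cell diagram on $\PP^r$. It has one cell for each $r$-tuple of critical compositions, of dimension
\[
J(\bl)=\sum_i\bigl(m(\lambda^i)-u(\lambda^i)\bigr).
\]
The quotient maps $Z\to\overline Z$ induce
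\[
\pi\colon Y^r=Q^r\otimes Z\longrightarrow N:=Q^r\otimes\overline Z.
\]
The space $N$ is built by finitely many attachments of compact metrizable spaces along closed subspaces, so it is compact and metrizable. As a set, it is the disjoint union of the pieces $\operatorname{int}D^{J(\bl)}\times\overline Z(\bl)$. The preimage of such a piece is $\operatorname{int}D^{J(\bl)}\times Z(\bl)$. Hence each fiber of $\pi$ is a single torus orbit in some $Z(\bl)$.

{\bf The dimension.} Fix a tuple $\bl$ of critical compositions and put $U=\sum_iu(\lambda^i)$. By Lemma \ref{lem:spine},
\[
\dim\overline Z(\bl)\le\sum_i\bigl(n-m(\lambda^i)\bigr)-|L(\bl)|.
\]
So the piece indexed by $\bl$ has dimension at most
\[
rn-U-|L(\bl)|=r(n-k)-\bigl(I+|L(\bl)|\bigr),
\]
where $I=U-rk$. By \eqref{eq:count}, $I\ge0$. The set $L(\bl)$ is an intersection of subsets of $\{1,\dots,\lfloor n/w\rfloor\}$ of sizes $b(\lambda^1),\dots,b(\lambda^r)$. Using \eqref{eq:count} again,
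\[
|L(\bl)|\ge\sum_ib(\lambda^i)-(r-1)\lfloor n/w\rfloor\ge E-(2w-1)I.
\]
Hence $(2w-1)(I+|L(\bl)|)\ge E$. Each piece is $\sigma$-compact, so the countable closed sum theorem of dimension theory gives
\[
\dim N\le r(n-k)-\max\{0,\lceil E/(2w-1)\rceil\}.
\]

{\bf The fibers.} Let $O$ be the orbit of a point $z\in Z(\bl)$. For $\ell\in L(\bl)$, let $x^1_\ell,\dots,x^r_\ell\in UC^w(\C)$ be the images under $\theta$ of the $r$ coordinates of $z$ with label $\ell$. The common stabilizer of these coordinates is a finite cyclic group, say of order $p_\ell$. Then $O$ is a product of circles, one for each $\ell\in L(\bl)$. In the $i$-th factor, the $\ell$-th circle gives the loop $\gamma^i_\ell$ which rotates $x^i_\ell$ through the angle $2\pi/p_\ell$.

The configurations of $w$ points which are invariant under this rotation form a path-connected space. This is clear if $p_\ell=1$. Otherwise such a configuration consists of $\lfloor w/p_\ell\rfloor$ free orbits in $\C-\{0\}$, together with the origin exactly when $p_\ell$ does not divide $w$. It follows that $\gamma^1_\ell,\dots,\gamma^r_\ell$ are all freely homotopic in $UC^w(\C)$ to one loop $\gamma_\ell$. Having three points on a vertical line is a condition of codimension $2$, so we may choose $\gamma_\ell$ to avoid it at all times.

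By Proposition \ref{prop:model}, $h_i|_O$ is now homotopic to a map of the following form. There are $|L(\bl)|$ slabs, in increasing order of $\ell$, in which the loops $\gamma_\ell$ run independently. The remaining $n-w|L(\bl)|$ points are stationary, lie outside these slabs, and have distinct first coordinates. Move the stationary points to the far right, one at a time, passing above all the other points. During this homotopy a vertical line contains at most two points besides the one being moved. Since $w\ge3$, the homotopy stays in $X$. After sliding the slabs and the stationary points into standard positions, we reach a map which does not depend on $i$.

So the $h_i$ are homotopic on $O$, and Lemma \ref{lem:collapse} completes the proof.
\end{proof}

The next lemma plays the role of the lemma on pairs of critical cells in \cite{Scheirer}. Its proof is the argument of Grant, Lupton and Oprea \cite{GLO,GLO2}, which does not require $X$ to be aspherical.

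\begin{lemma}\label{lem:tori}
Let $f_i\colon T^{d_i}\to X$, for $1\le i\le r$, be standard tori. Suppose that no cluster of a loop in $f_1$ is isomorphic, as a weighted graph, to a cluster of a loop in $f_r$. Then $TC_r(X)>d_1+\dots+d_r$.
\end{lemma}

\begin{proof}
Let $T=\prod_iT^{d_i}$ and $f=\prod_if_i$. Suppose that $p_r$ has a section over an open set $A\subset X^r$, and let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a loop in $f^{-1}(A)$. The loops $f_i\alpha_i$ are freely homotopic to one another in $X$, so their linking graphs are isomorphic. By hypothesis, these graphs have no clusters. Hence every $\alpha_i$ is null-homotopic.

It follows that $H^1(T;\Z)$ restricts to zero on $f^{-1}(A)$. The torus $T$ has a nonzero product of $\sum d_i$ classes of degree one, so it cannot be covered by $\sum d_i$ such sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Lemma \ref{lem:upper}, we have $E=k$ if $s=0$. If $s\ge1$, then $\lfloor n/w\rfloor=k-1$ and
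\[
E=k-2s-(r-1)(2s-1).
\]
This gives the lower bounds for $\delta_r$.

For the upper bounds, put $\epsilon=0$ when $s=0$, and let
\[
k'=\left\lceil\frac{2n}{2w-1}\right\rceil=k+\left\lceil\frac{k-2s}{2w-1}\right\rceil.
\]
We construct standard tori $\Phi$ and $\Psi$, of costs $k+\epsilon$ and $k'$, which have no cluster in common. All congruences below are modulo $2$. Note that $k\ge2$.

The torus $\Phi$ is made of the following pieces.
\[
\begin{array}{l|l}
s\text{ even}&(k-1)W_w,\ W_{w-s}\\
s\text{ odd},\ s\ge3&(k-2)W_w,\ V^2_{w-2,\,w+1-s}\\
s=1&(k-1)W_w,\ W_{w-2},\ W_1
\end{array}
\]
Each line has $n$ points and cost $k+\epsilon$. Every wheel with more than one point, including those inside the pair, has size congruent to $w$. The pair has $2w-s>w$ points.

For $\Psi$, write $n=q(2w-1)+t$ with $0\le t\le2w-2$, and let $V=V^1_{w-1,w-1}$. We use the following pieces.
\[
\begin{array}{l|l|l}
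\text{case}&\text{pieces}&\text{cost}\\ \hline
t=0&qV&2q\\
1\le t<w,\ t\equiv w-1&qV,\ W_t&2q+1\\
1\le t<w,\ t\equiv w&(q-1)V,\ 2W_{w-1},\ W_{t+1}&2q+1\\
t\ge w,\ t\text{ even}&qV,\ W_{w-1},\ W_{t-w+1}&2q+2\\
t>w,\ t\text{ odd}&qV,\ V^1_{w-1,\,t-w}&2q+2\\
t=w,\ t\text{ odd}&(q-1)V,\ 3W_{w-1},\ W_2&2q+2
\end{array}
\]
In the third and sixth lines, $q\ge1$ because $n>w\ge t$. Each line has $n$ points and cost $k'$. Every wheel has size at most $w-1$ and congruent to $w-1$. Every pair has more than $w$ points.

A cluster of size at most $w$, in either torus, comes from a wheel. By Lemma \ref{lem:wheel}, its size is congruent to $w$ in $\Phi$ and to $w-1$ in $\Psi$. A cluster of size greater than $w$ is a whole pair, so it has a unique vertex joined to all the others. The edges at this vertex have two different weights in $\Phi$, and a single weight in $\Psi$. Thus $\Phi$ and $\Psi$ have no cluster in common.

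Apply Lemma \ref{lem:tori} with $f_1=\Phi$ and $f_r=\Psi$. For $1<i<r$, let $f_i$ be made of $(k-1)W_w$ and $W_{w-s}$, which has cost $k$. We obtain
\[
TC_r(X)\ge(n-k-\epsilon)+(r-2)(n-k)+(n-k')+1.
\]
This says that $\delta_r\le k'-k+\epsilon$, which is the required bound in both (1) and (2).
\end{proof}

Since $s<w$, the rate of growth does not depend on divisibility.

\begin{cor}
For all $w\ge3$ and $r\ge2$,
\[
\lim_{n\to\infty}\frac{TC_r(UC^n(S_w))}{n}=r\left(1-\frac1w\right)-\frac1{w(2w-1)}.
\]
In particular, $TC_r(C^n(S_w))-TC_r(UC^n(S_w))$ grows linearly with $n$, at a rate which is independent of $r$.
\end{cor}

The hypothesis $w\ge3$ is necessary. The proof of Lemma \ref{lem:upper} moves a disk past a rotating group, and this cannot be done when $w=2$. In that case the complex of Theorem \ref{thm:cells} classifies the right-angled Artin group with generators $\sigma_1,\dots,\sigma_{n-1}$, in which $\sigma_i$ and $\sigma_j$ commute when $|i-j|\ge2$. The known formula for such groups \cite{CP,FO} gives $\delta_r(n,2)=1$ for even $n$ and $\delta_r(n,2)=0$ for odd $n$.

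We now describe what is left open when $w$ does not divide $n$. Each of the $r$ configurations then has some unused room. Our tori exploit this room in only one of them, whereas the estimate for $|L(\bl)|$ must allow for it in all of them. The gap in Theorem \ref{thm:main}(2) comes from this, together with the extra wheel in $\Phi$ when $s=1$.

If $s\ge2$ and $k\le2s$, the two bounds agree for every $r$, and equality holds in \eqref{eq:dim}. If $r=2$ and $s\ge2$, they differ by at most one, and they agree for $2w-2s$ of the $2w-1$ residue classes of $k$ modulo $2w-1$. If $r=2$ and $s=1$, they differ by one or two.

To illustrate, let $w=3$ and $r=2$. For $3k$ disks with $k\ge2$,
\[
TC(C^{3k}(S_3))=4k+1,\qquad TC(UC^{3k}(S_3))=4k+1-\lceil k/5\rceil.
\]
So $300$ labeled robots need $401$ rules, while $300$ unlabeled robots need $381$. The theorem also determines $TC(UC^n(S_3))$ for $n=4$ and for $n\equiv7,10\pmod{15}$. The first value it leaves undecided is $TC(UC^5(S_3))$, which is $6$ or $7$.

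\end{document}
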